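\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand\R{\mathbb R}

\title[Prescribed blow-up surfaces]{A short proof that spacelike hypersurfaces are local blow-up surfaces for the focusing wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cazenave, Martel and Zhao proved that every sufficiently differentiable spacelike hypersurface is locally the blow-up surface of a finite-energy solution of $\partial_t^2u-\Delta u=|u|^{p-1}u$, for $N\le4$ and subcritical or critical $p$. We give a short proof, under a weaker regularity hypothesis. The singular solution is built from a finite Taylor expansion, the energy inequality for the free wave equation, and one contraction. This construction works in all dimensions and for all $p>1$.
\end{abstract}
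\maketitle

\section{Introduction}

Consider the equation
\begin{equation}\label{nlw}
\Box u:=\partial_t^2u-\Delta u=|u|^{p-1}u,\qquad (t,x)\in\R\times\R^N,\quad p>1 .
\end{equation}
Throughout the paper,
\[
a=\frac2{p-1},\quad m=2a+2=\frac{2p+2}{p-1},\quad J=\lfloor m\rfloor\ge2,\quad
k=\Big\lfloor \frac N2\Big\rfloor+1,\quad q=J+k+3 .
\]

\subsection{Statements}
We first recall the terminology of \cite[\S1.2]{CMZ}, which applies when
\begin{equation}\label{range}
1\le N\le4,\qquad 1<p\le\tfrac{N+2}{N-2}\quad(1<p<\infty\text{ if }N\le2).
\end{equation}
An \emph{energy solution} is a solution in $C(I;H^1(\R^N))\cap C^1(I;L^2(\R^N))$, where $I$ is a compact interval. If $(N,p)=(3,5)$, it must also lie in $L^8(I\times\R^3)$. An \emph{influence domain} is a relatively open set $\Omega\subset[0,\infty)\times\R^N$ that contains the closed backward light cone of each of its points. A \emph{solution on $\Omega$} with data $(u_0,u_1)\in H^1\times L^2$ is a function $u\in H^1_{\rm loc}(\Omega)$ such that, for every ball $B=B(x_0,R)$:
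\begin{itemize}
\item[(a)] if $[0,t_0]\times B\subset\Omega$, then $u\in C([0,t_0];H^1(B))\cap C^1([0,t_0];L^2(B))$ and $(u,\partial_tu)(0)=(u_0,u_1)$ on $B$;
\item[(b)] if $\{t_0\}\times B\subset\Omega$, then for some $\tau>0$ the function $u$ agrees with an energy solution on $\{0\le t-t_0<\tau,\ |x-x_0|<R-(t-t_0)\}$.
\end{itemize}
The \emph{maximal influence domain} $\Omega_{\max}$ is the union of the influence domains that carry such a solution. It carries a unique solution with the given data. Its \emph{upper boundary} is the graph of $x\mapsto\sup\{t:(t,x)\in\Omega_{\max}\}$.

\begin{thm}\label{main}
Assume \eqref{range}. Let $\varphi\in C^q(\R^N)$ satisfy $\varphi(0)=0$ and $|\nabla\varphi(0)|<1$. There exist $\varepsilon,\tau_0,c>0$ and $(u_0,u_1)\in H^1(\R^N)\times L^2(\R^N)$ such that the upper boundary of the maximal influence domain of the corresponding solution $u$ contains
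\[
\{(t,x):t=\tau_0+\varphi(x),\ |x|<\varepsilon\}.
\]
Moreover, if $|x_0|<\varepsilon$, $T=\tau_0+\varphi(x_0)$ and $0<\sigma\le1$, then
\begin{equation}\label{lower}
\int_{|x-x_0|<\sigma(T-t)}|\partial_tu(t,x)|^2\,dx\ \ge\ c\,\sigma^N(T-t)^{N-m}\ \ge\ c\,\sigma^N
\qquad(0\le t<T).
\end{equation}
In particular,
\[
\liminf_{t\uparrow T}\frac1{T-t}\int_t^T\!\!\int_{|x-x_0|<\sigma(T-t')}|\partial_tu(t',x)|^2\,dx\,dt'>0 .
\]
\end{thm}

Cazenave, Martel and Zhao \cite[Theorem 1.1]{CMZ} proved the first and last assertions for $\varphi\in C^{2J+3}$ and $|\nabla\varphi(0)|<\sigma<1$. The restriction on $p$ in \eqref{range} says exactly that $m\ge N$. Hence $J\ge N\ge k$ and $q\le2J+3$, so Theorem~\ref{main} contains their theorem in full. It follows quickly from the next result, which has no restriction on $N$ or $p$.

\begin{thm}\label{strip}
Let $N\ge1$ and $p>1$. Let $\psi\in C^q(\R^N)$ agree with a linear function outside a compact set, and assume $\theta:=\sup|\nabla\psi|<1$. Put
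\[
s=\psi(x)-t,\qquad \gamma=1-|\nabla\psi|^2,\qquad \kappa=\big(a(a+1)\gamma\big)^{\frac1{p-1}} .
\]
For some $\delta>0$ there is a positive $C^1$ function $U$ on $\Sigma_\delta=\{(t,x):0<s<\delta\}$ that solves \eqref{nlw} in distributions and satisfies, uniformly in $x$,
\begin{equation}\label{asym}
U=\kappa\,s^{-a}\big(1+O(s)\big),\qquad \partial_tU=a\kappa\,s^{-a-1}\big(1+O(s)\big).
\end{equation}
\end{thm}

\subsection{Previous work}
Kichenassamy and Littman \cite{KL} constructed solutions that blow up on analytic spacelike hypersurfaces, by reduction to Fuchsian systems. Kichenassamy \cite[Theorem 10.14]{K} treated $p=3$ and surfaces of class $H^r$, $r>\frac N2+7$.

Killip and Vi\c san \cite{KV} treated $N=1$. They allow smooth curves for all $p$ and, when $m$ is not an integer, $C^n$ curves with $n>m+1$. In the latter case they need fewer derivatives than we do. They use a conformal map special to $N=1$, a parametrix, and a contraction based on Bessel function estimates for a singular wave operator.

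The proof in \cite{CMZ} first makes the slope small by a Lorentz transformation. It builds an ansatz from iterated ODE integrals and cutoffs, estimated with the Fa\`a di Bruno formula. The correction comes from a weighted nonlinear energy functional, second-order energies, a bootstrap and a compactness argument. A geometric argument on cones then transfers the blow-up estimate back.

Kadar and Li \cite{KaL} recently treated all $N$ and $p$. They also classify the solutions by scattering data and prove stability, which we do not address. Their construction uses a high-order ansatz, singularly weighted multiplier estimates, truncation and compactness. Their Theorem~1.1 assumes a surface of class $H^r$ with $r\ge15m+\frac{N+1}2+5$, so it does not cover the $C^{2J+3}$ surfaces of \cite{CMZ}.

\subsection{What is new}
Correcting an expansion, with a logarithm at the resonant order, is the classical Fuchsian scheme \cite{KL,K,KV,KaL}. So is the use of a fixed point in a weighted space; see \cite{KV,BL}. Our simplification is that \emph{no linear theory for a singular operator is needed}.

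After normalization, the linearized operator is, to leading order, $L-bs^{-2}$. Here $L=\partial_s^2+\cdots$ is the free wave operator in the new variables and $b=(a+1)(a+2)$. We treat $bs^{-2}w$ as a source term. In a suitable norm, the ordinary energy inequality bounds $L^{-1}$ by two integrations in $s$, with constant $1+O(s)$, for any slope less than $1$. On functions of size $s^\mu$, the map $w\mapsto L^{-1}(bs^{-2}w)$ therefore has norm at most
\[
\frac{(a+1)(a+2)}{\mu(\mu-1)}+o(1),
\]
which is less than $1$ as soon as $\mu>a+2$. Nothing is lost in this exponent, since $s^{a+2}$ solves $w''=bs^{-2}w$.

The expansion can thus stop at order $J$. It is a polynomial in $s$, apart from at most one logarithmic term, and each order costs one derivative of $\psi$ rather than the two spent in \cite{CMZ}. The only nonlinear estimate in the construction comes from the binomial series in the algebra $H^k$. There is no Lorentz or conformal transformation, adapted energy functional, bootstrap or compactness argument.

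The proof of Theorem~\ref{strip} quotes only textbook facts: $H^k$ is an algebra embedded in $C_b$, and $\Box W=G$ can be solved for smooth $G$ with finite speed of propagation. The Strichartz estimates appear once, in Lemma~\ref{match}, to check condition (b).

\section{Proof of Theorem \ref{strip}}

Constants $C$ depend only on $N$, $p$ and $\psi$. We take $\delta\le\frac12$.

\subsection{Normalization}
In the coordinates $(s,x)$, the operator $\Box$ becomes
\[
P=\gamma\,\partial_s^2-(2\nabla\psi\cdot\nabla+\Delta\psi)\,\partial_s-\Delta .
\]
Since $\kappa^{p-1}=a(a+1)\gamma$, a positive function $U=\kappa v$ solves \eqref{nlw} if and only if
\begin{equation}\label{eqv}
Lv=a(a+1)v^p,\qquad\text{where}\quad Lv:=\frac{P(\kappa v)}{\gamma\kappa}=v_{ss}-A_1v_s-A_2v
\end{equation}
and
\[
A_1h=\frac{(2\nabla\psi\cdot\nabla+\Delta\psi)(\kappa h)}{\gamma\kappa},\qquad
A_2h=\frac{\Delta(\kappa h)}{\gamma\kappa}.
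\]
Thus $A_i$ is a differential operator in $x$ of order $i$. Its coefficients are $C^{q-1-i}$ and are constant outside a compact set, and the function $A_i1$ has compact support.

We give $H^k=H^k(\R^N)$ the equivalent norm
\[
\|h\|^2=\sum_{|\beta|\le k}\int\gamma\,|\partial_x^\beta h|^2\,dx .
\]
Since $k>N/2$, there is $M$ with $\|h\|_{L^\infty}\le M\|h\|$ and $\|h\tilde h\|\le M\|h\|\|\tilde h\|$. For $|z|<1$, the binomial series and the identity $pa=a+2$ give
\[
a(a+1)(1+z)^p=a(a+1)+bz+g(z),\qquad b=(a+1)(a+2),\qquad g(z)=\sum_{n\ge2}g_nz^n .
\]
Let $z,\tilde z\in H^k$ have norms at most $\eta\le1/(2M)$. Then the series converges absolutely in $H^k$, and $\|z^n-\tilde z^n\|\le n(M\eta)^{n-1}\|z-\tilde z\|$. Summing over $n$,
\begin{equation}\label{g}
\|g(z)-g(\tilde z)\|\le C\eta\,\|z-\tilde z\| .
\end{equation}

Put $D=s\partial_s$, and note that $(D-a)(D-a-1)-b=(D+1)(D-m)$. For $v=s^{-a}(1+z)$ we therefore have
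\begin{equation}\label{res}
\begin{gathered}
a(a+1)v^p-Lv=s^{-a-2}\,\mathcal R(z),\\
\mathcal R(z):=g(z)-(D+1)(D-m)z+sA_1(D-a)(1+z)+s^2A_2(1+z).
\end{gathered}
\end{equation}

\subsection{The approximate solution}

\begin{lem}\label{ansatz}
There is a finite sum $Z(s,x)$ of products of a smooth function of $s>0$ and a function in $C_c^{k+2}(\R^N)$ such that, for small $s>0$,
\[
\|Z\|+\|DZ\|\le Cs,\qquad \|\mathcal R(Z)\|\le Cs^{J+1}|\log s| .
\]
\end{lem}

\begin{proof}
Substitute $Y=\sum_{j=1}^{J-1}c_j(x)s^j$ into $\mathcal R$, and set $c_0=1$, $c_{-1}=0$. As $g$ starts at order two, the coefficient $Q_j$ of $s^j$ in $g(Y)$ is a polynomial without constant term in $c_1,\dots,c_{j-1}$. Put
\[
h_j=Q_j+(j-1-a)A_1c_{j-1}+A_2c_{j-2}\qquad(1\le j\le J).
\]
The coefficient of $s^j$ in $\mathcal R(Y)$ is $0$ for $j=0$, is $h_j-(j+1)(j-m)c_j$ for $1\le j<J$, and is $h_J$ for $j=J$. Since $J\le m$, we may define recursively
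\[
c_j=\frac{h_j}{(j+1)(j-m)}\qquad(1\le j<J).
\]
By induction, $h_j\in C_c^{q-1-j}\subset C_c^{k+2}$ for $1\le j\le J$. Hence, for small $s$, $\mathcal R(Y)$ is an absolutely convergent power series in $s$ with values in $H^k$, and
\[
\|\mathcal R(Y)-s^Jh_J\|\le Cs^{J+1}.
\]

To remove the term $s^Jh_J$, set $Z=Y+\omega(s)h_J$, where
\[
\omega(s)=\frac{s^J}{(J+1)(J-m)}\quad\text{if }J<m,\qquad
\omega(s)=\frac{s^J\log s}{J+1}\quad\text{if }J=m .
\]
In both cases $(D+1)(D-m)\omega=s^J$ and $|\omega|+|D\omega|\le Cs^J|\log s|$. As $J\ge2$, this gives $\|Z\|+\|DZ\|\le Cs$. Finally,
\[
\mathcal R(Z)=\big[\mathcal R(Y)-s^Jh_J\big]+\big[g(Z)-g(Y)\big]+s(D\omega-a\omega)A_1h_J+s^2\omega A_2h_J .
\]
Each of the four terms is $O(s^{J+1}|\log s|)$ in $H^k$, the second by \eqref{g}.
\end{proof}

\subsection{The free energy inequality}
For $w$ that is not $C^2$, the equation $Lw=F$ means that $\Box(\kappa w)=\gamma\kappa F$ in distributions on $\Sigma_\delta$.

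\begin{lem}\label{linear}
There is a linear map
\[
L^{-1}:L^1(0,\delta;H^k)\to C([0,\delta];H^{k+1})\cap C^1([0,\delta];H^k)
\]
such that $w=L^{-1}F$ satisfies $Lw=F$, $w(0)=0$ and
\begin{equation}\label{lin}
\|w_s(s)\|\le e^{Cs}\int_0^s\|F(s')\|\,ds' .
\end{equation}
\end{lem}

\begin{proof}
\emph{The estimate.} Let $w\in C^{k+2}([0,\delta]\times\R^N)$ vanish for small $s$ and for large $|x|$. Write $w^\beta=\partial_x^\beta w$ and
\[
E(s)^2=\sum_{|\beta|\le k}\int\big(\gamma|w^\beta_s|^2+|\nabla w^\beta|^2+|w^\beta|^2\big)\,dx\ \ge\ \|w_s\|^2 .
\]
Since $h\,(2\nabla\psi\cdot\nabla+\Delta\psi)h=\operatorname{div}(h^2\nabla\psi)$, integration by parts gives
\[
\tfrac12(E^2)'=\sum_{|\beta|\le k}\int w^\beta_s\,\big(Pw^\beta+w^\beta\big)\,dx .
\]
The operators $\gamma^{-1}P$ and $L$ have the same second-order part, and in both the coefficient of $\partial_s^2$ is $1$. So $Pw^\beta-\gamma\,\partial_x^\beta Lw$ is a combination, with bounded coefficients, of $x$-derivatives of $w_s$ of order at most $k$ and of $w$ of order at most $k+1$. Its $L^2$ norm is at most $CE$. By Cauchy--Schwarz, $\frac12(E^2)'\le E\,\|Lw\|+CE^2$, and Gronwall's lemma gives
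\begin{equation}\label{E}
E(s)\le e^{Cs}\int_0^s\|Lw(s')\|\,ds' .
\end{equation}

\emph{Existence.} Let $G\in C_c^\infty(\Sigma_\delta)$ in the variables $(t,x)$. Let $W$ be the smooth solution of $\Box W=G$ on $\R^{1+N}$ that vanishes for large $t$. Each $(t,x)\in\operatorname{supp}W$ satisfies $t'-t\ge|x-x'|$ for some $(t',x')\in\operatorname{supp}G$, and then
\[
\psi(x)-t\ \ge\ \psi(x')-t'+(1-\theta)|x-x'| .
\]
So on $0\le s\le\delta$ the function $w=W/\kappa\in C^{k+2}$ vanishes for small $s$ and for large $|x|$. It solves $Lw=G/(\gamma\kappa)$ and obeys \eqref{E}.

The functions $G/(\gamma\kappa)$ are dense in $L^1(0,\delta;H^k)$. Indeed, test functions $F(s,x)$ are dense; for such $F$ we have $\gamma\kappa F\in C_c^k(\Sigma_\delta)$, and mollification in $(t,x)$ approximates this function in $C^k$ with supports in a fixed compact set. By \eqref{E}, the map $G/(\gamma\kappa)\mapsto w$ extends by continuity to the required $L^{-1}$. The equation and the estimate pass to the limit.
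\end{proof}

\subsection{The contraction}
Since $J+1>m=2a+2$, we can fix $\mu$ with
\begin{equation}\label{mu}
a+2<\mu<J+1-a .
\end{equation}
We look for a solution $v=s^{-a}(1+Z)+w$ of \eqref{eqv}. By \eqref{res}, the equation for $w$ is
\[
Lw=F(w):=s^{-a-2}\mathcal R(Z)+bs^{-2}w+s^{-a-2}\big[g(Z+s^aw)-g(Z)\big].
\]
For $h\in C((0,\delta];H^k)$, put $|h|_\nu=\sup_{0<s\le\delta}s^{-\nu}\|h(s)\|$. Estimate \eqref{lin}, followed by one more integration in $s$, gives
\begin{equation}\label{inv}
|\partial_sL^{-1}h|_{\mu-1}\le\frac{e^{C\delta}}{\mu-1}\,|h|_{\mu-2},\qquad
|L^{-1}h|_\mu\le\frac{e^{C\delta}}{\mu(\mu-1)}\,|h|_{\mu-2}.
\end{equation}

Let $X=\{w\in C((0,\delta];H^k):|w|_\mu\le1\}$, which is complete for $|\cdot|_\mu$. For $w\in X$ we have $\|Z+s^aw\|\le Cs$. So for small $\delta$ and $w,\tilde w\in X$, estimate \eqref{g} gives
\[
|F(w)-F(\tilde w)|_{\mu-2}\le(b+C\delta)\,|w-\tilde w|_\mu .
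\]
By Lemma~\ref{ansatz} and the upper bound in \eqref{mu},
\[
|F(0)|_{\mu-2}\le C\sup_{0<s\le\delta}s^{J+1-a-\mu}|\log s|\longrightarrow0\qquad(\delta\to0).
\]
Thus $\Phi(w)=L^{-1}F(w)$ satisfies $|\Phi(0)|_\mu\to0$ as $\delta\to0$. Its Lipschitz constant on $X$ is at most
\[
\frac{e^{C\delta}(b+C\delta)}{\mu(\mu-1)}\longrightarrow\frac{(a+2)(a+1)}{\mu(\mu-1)}<1 ,
\]
by the lower bound in \eqref{mu}. For small $\delta$, therefore, $\Phi$ is a contraction of $X$ into itself. Let $w$ be its fixed point.

By Lemma~\ref{linear} and Sobolev embedding, $w$ is $C^1$ in $(s,x)$, and by \eqref{inv}, $\|w_s\|=O(s^{\mu-1})$. Hence $z=Z+s^aw$ is $C^1$, with $|z|\le\frac12$ and $|z|+|Dz|=O(s)$ uniformly in $x$. The positive function $U=\kappa s^{-a}(1+z)$ solves \eqref{nlw} on $\Sigma_\delta$, and
\[
\partial_tU=-\partial_sU=\kappa s^{-a-1}(a+az-Dz).
\]
This proves \eqref{asym} and Theorem~\ref{strip}. \qed

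\section{Proof of Theorem \ref{main}}

Assume \eqref{range}. We first check that $C^1$ solutions satisfy condition (b). This is the usual finite speed of propagation argument, included for completeness.

\begin{lem}\label{match}
Let $u$ be a $C^1$ solution of \eqref{nlw} in a neighbourhood of $\{0\}\times\{|x|\le R\}$. For small $\tau>0$, it agrees with an energy solution on $\Gamma=\{0\le t<\tau,\ |x|<R-t\}$.
\end{lem}

\begin{proof}
Let $\tau\le1$ and $S=L^p(0,\tau;L^{2p}(\R^N))$. The solution of $\Box y=G\in L^1(0,\tau;L^2)$ with data $(y_0,y_1)\in H^1\times L^2$ lies in $C([0,\tau];H^1)\cap C^1([0,\tau];L^2)$, and
\begin{equation}\label{str}
\|y\|_S\le C\big(\|y_0\|_{H^1}+\|y_1\|_{L^2}+\|G\|_{L^1L^2}\big).
\end{equation}
For $N\le2$ this follows from the energy and Sobolev inequalities. For $N=3,4$, the Strichartz estimates \cite[Corollary 1.3]{KT} say that the right side controls the norms of $y$ in $L^5L^{10}$ and $L^8L^8$ if $N=3$, and in $L^3L^6$ if $N=4$. This gives \eqref{str} for critical $p$, and interpolation with $L^1L^2$ gives it for smaller $p$.

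Multiply the data of $u$ by a cutoff equal to $1$ on $\{|x|\le R\}$ to get $(y_0,y_1)\in H^1\times L^2$. For $y\in S$, let $\Psi(y)$ solve $\Box\Psi(y)=|y|^{p-1}y$ with these data. By \eqref{str} and H\"older's inequality,
\[
\|\Psi(y)-\Psi(\tilde y)\|_S\le C\big(\|y\|_S+\|\tilde y\|_S\big)^{p-1}\|y-\tilde y\|_S .
\]
Also $\|\Psi(0)\|_S$ and $\|\mathbf 1_\Gamma u\|_S$ tend to $0$ with $\tau$. So for small $\tau$, the map $\Psi$ is a contraction of a small closed ball of $S$ that contains $\mathbf 1_\Gamma u$. Its fixed point is an energy solution.

If $y=u$ on $\Gamma$, then $\Psi(y)-u$ solves the homogeneous linear wave equation in $\Gamma$ with zero data. It therefore vanishes on $\Gamma$: mollify in $x$ and use classical uniqueness in cones. Hence all the iterates $\Psi^n(\mathbf 1_\Gamma u)$ equal $u$ on $\Gamma$, and so does their limit.
\end{proof}

\subsection*{The data}
Let $\ell=\nabla\varphi(0)$, and let $\chi\in C_c^\infty(\R^N)$ equal $1$ on the unit ball. Put
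\[
\psi(x)=\ell\cdot x+\chi(x/r)\big(\varphi(x)-\ell\cdot x\big).
\]
Then $\psi=\varphi$ for $|x|<r$, and $\sup|\nabla\psi-\ell|=O(r)$ by Taylor's formula. Fix $r$ so small that $\theta=\sup|\nabla\psi|<1$. Take $U$ and $\delta\le\frac12$ from Theorem~\ref{strip}, and decrease $\delta$ so that $\partial_tU\ge c's^{-a-1}$ on $\Sigma_\delta$ for some $c'>0$.

Let $\rho=\delta/2$, choose $\tau_0\in(\theta\rho,\rho)$, and put $u(t,x)=U(t-\tau_0,x)$. For $|x|\le\rho$ we have $0<\tau_0+\psi(x)<\delta$. So $u$ is a $C^1$ solution in a neighbourhood of $\{0\}\times\{|x|\le\rho\}$ and of
\[
\Omega=\big\{(t,x):0\le t<\min\big(\tau_0+\psi(x),\ \rho-|x|\big)\big\}.
\]
This set is an influence domain, because the minimum is a $1$-Lipschitz function of $x$. Let $(u_0,u_1)$ be $(u,\partial_tu)(0)$ times a smooth cutoff that equals $1$ on $\{|x|\le\rho\}$ and is supported in a slightly larger ball. Then $(u_0,u_1)\in C^1_c\times C_c\subset H^1\times L^2$.

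Consider an open backward light cone with vertex in $\Omega$. The function $u$ is $C^1$ near its closure, so (a) holds on this cone, and (b) holds by Lemma~\ref{match} after a translation. These cones cover $\Omega$. Hence $\Omega\subset\Omega_{\max}$, and the solution with data $(u_0,u_1)$ equals $u$ on $\Omega$. We denote it by $u$ as well.

\subsection*{Blow-up}
Let $\varepsilon=\min\big(r,\frac{\rho-\tau_0}2\big)$ and $|x_0|<\varepsilon$. Then $T=\tau_0+\varphi(x_0)=\tau_0+\psi(x_0)$ satisfies $0<T<\rho-|x_0|$. If $0\le t<T$ and $|x-x_0|\le T-t$, then $t<\rho-|x|$ and
\[
0<(1-\theta)(T-t)\le\tau_0+\psi(x)-t\le2(T-t).
\]
So $(t,x)\in\Omega$ and $|\partial_tu(t,x)|^2\ge c'^2\,2^{-m}(T-t)^{-m}$. Integrating over $|x-x_0|<\sigma(T-t)$ gives the first inequality in \eqref{lower}. The second holds because $m\ge N$ and $T<1$.

We have just seen that $(t,x_0)\in\Omega_{\max}$ for all $0\le t<T$. Suppose this also held for some $t>T$. Then $\Omega_{\max}$ would contain $[0,T]\times B$ for a ball $B$ centred at $x_0$. By (a), $\partial_tu\in C([0,T];L^2(B))$, so as $t\uparrow T$,
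\[
\|\partial_tu(t)\|_{L^2(|x-x_0|<T-t)}\le\|\partial_tu(t)-\partial_tu(T)\|_{L^2(B)}+\|\partial_tu(T)\|_{L^2(|x-x_0|<T-t)}\longrightarrow0 .
\]
This contradicts \eqref{lower}. Hence $(T,x_0)$ lies on the upper boundary of $\Omega_{\max}$, and Theorem~\ref{main} is proved. \qed

\end{document}
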